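\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\U}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\bA}{\mathbf A}
\newcommand{\bw}{\mathbf w}
\newcommand{\bom}{\mathbf m}
\newcommand{\blam}{{\boldsymbol\lambda}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Weyl modules for the twisted current algebras of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known description of the Weyl modules for twisted loop algebras relies on the twisting group acting freely. We remove this hypothesis. For any finite order automorphism of a simple Lie algebra, we give a monomial basis of the graded local Weyl modules of the twisted current algebra, and a crystal formula for the graded characters of the local and global Weyl modules. This determines the dimensions and characters of the local Weyl modules of equivariant map algebras on smooth affine curves, ramified points included. For Borel--de Siebenthal pairs we also determine the endomorphism algebra of the global Weyl module, together with its radical.
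\end{abstract}

\maketitle

\section{Introduction}

Chari and Pressley \cite{CP} defined the Weyl modules of a loop algebra as its universal finite--dimensional highest weight modules. Their dimensions and characters are known through \cite{BN}, \cite{CL}, \cite{FoL} and \cite{Na}. For a loop algebra twisted by a diagram automorphism, Chari, Fourier and Senesi \cite{CFS} proved that every Weyl module is the restriction of an untwisted one, and so obtained its dimension and character. Their argument uses the fact that the twisting group acts freely on $\C^\times$. It was later carried over to equivariant map algebras with a free action of an abelian group \cite{FKKS}, \cite{FMS}.

At a point with non--trivial stabilizer the local model is a twisted current algebra $\lie g[t]^\sigma$, where $\sigma$ can be any automorphism of finite order. The case of a diagram automorphism was studied in \cite{FK}, and that of the hyperspecial current algebra in \cite{CIK}; there the answer is given by Demazure modules. Chari, Kus and Odell \cite{CKO} then considered the inner automorphisms attached to Borel--de Siebenthal pairs, and found that the dimension of a local Weyl module can depend on its support. They computed dimensions for the pair $(B_n,D_n)$, for multiples of fundamental weights and a few other weights, and they determined the endomorphism algebra $\bA_\lambda$ of the global Weyl module modulo its radical. To our knowledge no general dimension or character formula has been available. The generalized Weyl modules of \cite{FM} are different objects: they are defined for an Iwahori subalgebra, with a nilpotency relation for every root.

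In this paper we treat all $\sigma$, all $\sigma$--stable triangular decompositions and all weights. Theorem \ref{graded} gives a monomial basis of the graded local Weyl module, the graded multiplicities of the local and global modules, and a criterion for the local module to be finite--dimensional. Theorem \ref{curve} extends the description in \cite{CFS} to any finite group which acts faithfully on a smooth affine curve and preserves a triangular decomposition of $\lie g$. The group need not be abelian and the action need not be free. Theorem \ref{endo} determines $\bA_\lambda$ itself for Borel--de Siebenthal pairs. It turns out that $\bA_\lambda$ is usually not reduced.

Our starting point is to regard $\lie g[t]^\sigma$ as containing the \emph{negative} nilpotent part of an affine Lie algebra. The Weyl modules then become quotients of integrable highest weight modules, and results of Lusztig \cite{Lu2} and Kimura \cite{Ki1} show that the kernels are spanned by parts of the canonical basis. We identify these parts by a rule involving only crystal operators. The integers in this rule are Lusztig data, and in finite type their expression through maximal lowering operators is due to Morier-Genoud \cite{MG}. Canonical bases entered the classical theory of Weyl modules through extremal weight modules \cite{BN}, and monomial bases for untwisted Weyl modules of types $A$ and $C$ were found in \cite{CL} and \cite{Ra}. The passage from a curve to its points follows the method of \cite{CFS} and \cite{FKKS}.

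The character formula is a positive combinatorial rule and not a product formula. We determine the algebra structure of $\bA_\lambda$ only in the setting of \cite{CKO}; for other $\sigma$ we obtain its Hilbert series.

\section{The affine algebras and the crystals $B(\Lambda)$}

\subsection{Notation}
We work over $\C$, write $\Z_+$ for the non--negative integers, and write $\U(\lie a)$ for the enveloping algebra of a Lie algebra $\lie a$. Let $\wh{\lie g}=\wh{\lie n}^-\oplus\wh{\lie h}\oplus\wh{\lie n}^+$ be an affine Kac--Moody algebra with Chevalley generators $e_i,f_i,h_i$, simple roots $\alpha_i$ and simple reflections $s_i$, $i\in\wh I$. Let $\wh R^+$ be the set of positive roots and $\delta$ the null root, and put $\U^-=\U(\wh{\lie n}^-)$. For a positive real root $\beta$ fix a non--zero $f_\beta\in\wh{\lie g}_{-\beta}$, and let $e_\beta$ be its image under the anti--involution exchanging $e_i$ and $f_i$. We denote by $T_i$ the operator $\exp(e_i)\exp(-f_i)\exp(e_i)$ on any integrable module, including $\U(\wh{\lie g})$ with the adjoint action.

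For $w$ in the Weyl group, set $R(w)=\wh R^+\cap w(-\wh R^+)$ and define the subalgebras
$$\lie n(w)=\bigoplus_{\beta\in R(w)}\wh{\lie g}_{-\beta},\qquad \lie n'(w)=\bigoplus_{\beta\in\wh R^+\setminus R(w)}\wh{\lie g}_{-\beta}.$$

\subsection{Canonical bases}
Let $\{G(b):b\in B(\infty)\}$ be the canonical basis of $\U^-$, specialized at $q=1$. We call a subspace of $\U^-$ \emph{based} if it is spanned by a subset of this basis.

For a dominant integral weight $\Lambda$, let $V(\Lambda)=\U^-v_\Lambda$ be the irreducible module of highest weight $\Lambda$, with its contravariant form $(\ ,\ )$ normalized by $(v_\Lambda,v_\Lambda)=1$. The kernel of $\U^-\to V(\Lambda)$ is $\sum_i\U^-f_i^{\Lambda(h_i)+1}$. The elements $b$ with $G(b)v_\Lambda\ne0$ form the crystal $B(\Lambda)$, with its maps $\wt,\varepsilon_i,\tilde e_i,\tilde f_i$. Write $\tilde e_i^{\max}b$ and $\tilde f_i^{\max}b$ for the two ends of the $i$--string through $b$. The vectors $G(b)v_\Lambda$, $b\in B(\Lambda)$, form a basis of $V(\Lambda)$, and we let $\{b^*\}$ be the dual basis with respect to $(\ ,\ )$.

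The next theorem collects the results that we quote. Part (i) is in \cite{Ka1} and \cite[14.3.2]{Lu1}, and part (ii) is \cite[Lemma 5.1.1]{Ka2}. Part (iii) is \cite[Theorem 1.2]{Lu2}; see \cite[\S1.1]{Ba} for its form at $q=1$. Part (iv) is due to Kimura \cite[\S4]{Ki1}. He proves that the dual canonical basis restricts to a basis of the quantum unipotent subgroup attached to $w$, and that this subalgebra specializes to the ring of invariants $\C[N]^{N'(w)}$ of \cite{GLS}. That ring is the annihilator of $\U^-\lie n'(w)$ in the graded dual of $\U^-$. Left and right are interchangeable here, since the anti--automorphism fixing the $f_i$ preserves the canonical basis.

\begin{thm}\label{known}
\begin{enumerate}[\rm(i)]
\item The subspaces $\U^-f_i^k$ and $f_i^k\U^-$ are based.
\item Let $b\in B(\Lambda)$. The last non--zero vector in the sequence $b^*,e_ib^*,e_i^2b^*,\dots$ is $e_i^{\varepsilon_i(b)}b^*$, and it is a multiple of $(\tilde e_i^{\max}b)^*$. The last non--zero vector in the sequence $b^*,f_ib^*,f_i^2b^*,\dots$ is a multiple of $(\tilde f_i^{\max}b)^*$.
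\item Put $\U_i=\U(\lie n'(s_i))$, so that $\U^-=\U_i\oplus\U^-f_i=\U_i\oplus f_i\U^-$. The non--zero projections of the $G(b)$ give two bases of $\U_i$, one for each decomposition. Up to signs, $T_i$ maps each of these bases onto the other.
\item The left ideal $\U^-\lie n'(w)$ is based for every $w$.\hfill\qedsymbol
\end{enumerate}
\end{thm}

\subsection{}\label{finitepart}
We also need the companion of part (iv). Its quantum version is in \cite{Ki2}.

\begin{lem}
The left ideal $\U^-\lie n(w)$ is based for every $w$.
\end{lem}
\begin{proof}
We use induction on the length of $w$, the case $w=1$ being trivial. Write $w=s_iw'$ with $w'$ shorter than $w$. Then $\lie n(w')\subset\lie n'(s_i)$ and $\lie n(w)=\C f_i\oplus T_i\lie n(w')$, and the second summand is normalized by $f_i$. The projection of $\U^-\lie n(w')$ along $f_i\U^-$ is $\U_i\lie n(w')$. Since $\U^-=\U_i\C[f_i]$, the projection of $\U^-\lie n(w)$ along $\U^-f_i$ is $\U_i\,T_i\lie n(w')=T_i(\U_i\lie n(w'))$. By induction and Theorem \ref{known}(iii), it is spanned by projections of canonical basis elements. As $\U^-\lie n(w)$ contains the based subspace $\U^-f_i$, it is based.
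\end{proof}

\section{The twisted algebras $\lie g[t]^\sigma$ and the modules $W(\lambda)$}

\subsection{}\label{setup}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite--dimensional simple Lie algebra. Let $\sigma$ be an automorphism which preserves the three summands and satisfies $\sigma^m=1$. (Every automorphism of finite order preserves some triangular decomposition.) Fix a primitive $m$--th root of unity $\zeta$. For a $\sigma$--stable subalgebra $\lie a$, let $\lie a_k$ be the $\zeta^k$--eigenspace of $\sigma$, and set
$$\lie a[t]^\sigma=\bigoplus_{k\ge0}\lie a_k\otimes t^k,\qquad L^\sigma(\lie g)=\bigoplus_{k\in\Z}\lie g_k\otimes t^k.$$
Let $\rho^\vee\in\lie h$ take the value $1$ on every simple root of $\lie g$. It is fixed by $\sigma$, and hence $\lie h_0$ is a Cartan subalgebra of the reductive algebra $\lie g_0$.

By \cite[Theorems 8.5 and 8.6]{Kac}, adjoining a central element and the degree derivation to $L^\sigma(\lie g)$ gives an affine Kac--Moody algebra $\wh{\lie g}$, which contains $\lie g[t]^\sigma$. We choose its Chevalley generators so that $\lie h_0\subset\wh{\lie h}$ and
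$$\wh{\lie n}^-=\lie n_0^-\oplus\bigoplus_{k>0}\lie g_k\otimes t^k.$$
Thus $f_i$ is homogeneous in $t$, of some degree $d_i\ge0$. The set $I_0=\{i\in\wh I:d_i=0\}$ indexes the simple roots of $\lie g_0$. Let $P_0^+$ be the set of $\lambda\in\lie h_0^*$ with $\lambda(h_i)\in\Z_+$ for all $i\in I_0$, and let $V_0(\lambda)$ be the corresponding irreducible $\lie g_0$--module.

Put $\Phi^\pm=\{\beta\in\wh R^+:\pm\beta(\rho^\vee)>0\}$. These two sets partition the positive real roots, and $\wh{\lie n}^-=\lie u\oplus\lie s\oplus\lie v$, where
$$\lie u=\lie n^-[t]^\sigma=\bigoplus_{\beta\in\Phi^+}\wh{\lie g}_{-\beta},\qquad
\lie s=\bigoplus_{k>0}\lie h_k\otimes t^k=\bigoplus_{k>0}\wh{\lie g}_{-k\delta},\qquad
\lie v=\bigoplus_{k>0}\lie n^+_k\otimes t^k=\bigoplus_{\beta\in\Phi^-}\wh{\lie g}_{-\beta}.$$
We have $\alpha_i\in\Phi^+$ for $i\in I_0$. We say that $\sigma$ is \emph{positive} if $f_i\in\lie v$ for all $i\notin I_0$. This always holds when $\lie g_0$ is semisimple. Indeed, in that case there is only one $i\notin I_0$, and $\delta(\rho^\vee)=0$ forces $\alpha_i(\rho^\vee)<0$.

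\subsection{The roots $\beta_r$}\label{word}
Take $p\in\wh{\lie h}$ with $\alpha_i(p)>0$ for all $i$. The ray $p-\tau\rho^\vee$, $\tau\ge0$, lies in the Tits cone, since $\delta$ is constant and positive on it. It meets the wall of a positive real root $\beta$ exactly when $\beta\in\Phi^+$, and does so at $\tau=\beta(p)/\beta(\rho^\vee)$. Only finitely many of these numbers lie below a given bound, and for generic $p$ they are distinct. The chambers along the ray therefore define a sequence $i_1,i_2,\dots$ in $\wh I$ such that
$$w_r=s_{i_1}\cdots s_{i_r}\ \text{ has length } r,\qquad \beta_r=w_{r-1}\alpha_{i_r}\ (r\ge1)\ \text{ runs through }\Phi^+.$$
We fix any sequence with these two properties; then $R(w_r)=\{\beta_1,\dots,\beta_r\}$. Replacing $\rho^\vee$ by $-\rho^\vee$ shows that $\Phi^-$ is also an increasing union of sets $R(w)$.

For a finitely supported sequence $c=(c_1,c_2,\dots)$ in $\Z_+$, write
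$$f^c=f_{\beta_1}^{c_1}f_{\beta_2}^{c_2}\cdots,\qquad |c|=\sum_rc_r\beta_r.$$

\subsection{The modules $\bW(\lambda)$, $W(\lambda)$}\label{modules}
For $\lambda\in P_0^+$, the global Weyl module $\bW(\lambda)$ is the $\lie g[t]^\sigma$--module with one generator $\bw_\lambda$ and relations
$$\lie n^+[t]^\sigma\bw_\lambda=0,\qquad h\bw_\lambda=\lambda(h)\bw_\lambda\quad(h\in\lie h_0),\qquad f_i^{\lambda(h_i)+1}\bw_\lambda=0\quad(i\in I_0).$$
The graded local Weyl module $W(\lambda)=W^\sigma(\lambda)$ is its quotient by the further relation $\lie s\bw_\lambda=0$. Both modules are graded by the degree in $t$, and $W[k]$ denotes the piece of degree $k$ of such a module $W$.

\begin{lem}
As a $\U^-$--module, $\bW(\lambda)$ (resp. $W(\lambda)$) is the quotient of $\U^-$ by
$$\U^-\lie a+\sum_{i\in I_0}\U^-f_i^{\lambda(h_i)+1},$$
where $\lie a=\lie v$ (resp. $\lie a=\lie s\oplus\lie v$).
\end{lem}
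\begin{proof}
The $\lie g[t]^\sigma$--module induced from the character $\lambda$ of $\lie h_0\oplus\lie n_0^+$ is free over $\U^-$ on its generator $1$. The Weyl module is its quotient by the submodule generated by $\lie a\cdot1$ and the vectors $f_i^{\lambda(h_i)+1}\cdot1$. The span of these vectors is stable under $\lie h_0\oplus\lie n_0^+$, because $[\lie h_0\oplus\lie n_0^+,\lie a]\subset\lie a$ and $\lie n_0^+f_i^{\lambda(h_i)+1}\cdot1=0$. So they generate the same subspace under $\U^-$ as under $\U(\lie g[t]^\sigma)$.
\end{proof}

\subsection{The sequence $c(b)$}\label{data}
Let $\Lambda$ be dominant integral and let $b\in B(\Lambda)$. Define
$$b_0=b,\qquad b_r=\tilde f_{i_r}^{\max}b_{r-1},\qquad c_r(b)=\varepsilon_{i_r}(b_{r-1}).$$
Since $\wt b_r=s_{i_r}(\wt b_{r-1}+c_r(b)\alpha_{i_r})$, we have
$$w_r(\wt b_r)=\wt b+\sum_{k\le r}c_k(b)\beta_k.$$
The left side is a weight of $V(\Lambda)$, so the sequence $c(b)=(c_r(b))_{r\ge1}$ is finitely supported. Set
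$$\partial(b)=\Lambda-\wt b-|c(b)|.$$
Thus $\partial(b)=0$ if and only if, for large $r$, the element $b_r$ is the extremal element of weight $w_r^{-1}\Lambda$. These quantities can be computed in any model of the crystal, for instance with Littelmann paths \cite{Li}.

\subsection{Equivariant map algebras on curves}\label{ema}
Let $X$ be a smooth irreducible affine curve. Let $\Gamma$ be a finite group which acts faithfully on $X$, and acts on $\lie g$ by automorphisms preserving $\lie n^\pm$ and $\lie h$. For $\lie a\in\{\lie g,\lie n^\pm,\lie h\}$ put $M(\lie a)=(\lie a\otimes\C[X])^\Gamma$. An $M(\lie g)$--module has \emph{highest weight} $\psi\in M(\lie h)^*$ if it is generated by a non--zero vector which is killed by $M(\lie n^+)$ and on which $M(\lie h)$ acts by $\psi$.

Let $Y\subset X$ be a set of orbit representatives. The stabilizer of $x\in Y$ is cyclic. Choose a generator $\sigma_x$, and a local parameter $t$ at $x$ with $\sigma_xt=\zeta^{-1}t$; here $m$ is the order of the stabilizer. For a finite set $Y'\subset Y$ and $N\ge1$, Taylor expansion gives a homomorphism
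\begin{equation}\label{taylor}
M(\lie a)\longrightarrow\bigoplus_{x\in Y'}\lie a[t]^{\sigma_x}/(t^N),
\end{equation}
where $(t^N)$ is the part of degree at least $N$. It is surjective, by the Chinese remainder theorem and the exactness of taking $\Gamma$--invariants.

A \emph{weight function} is a finitely supported family $\blam=(\lambda_x)_{x\in Y}$, with $\lambda_x$ in the set $P_0^+$ attached to $\sigma_x$. It defines a character $\psi_\blam(h)=\sum_x\lambda_x(h(x))$ of $M(\lie h)$.

\subsection{Borel--de Siebenthal pairs}\label{bds}
We recall the setting of \cite[\S2]{CKO}. Let $\bar\alpha_k$ and $\omega_k$, $k\in I$, be the simple roots and fundamental weights of $\lie g$, and let $x^\pm_\alpha$ be Chevalley root vectors. Fix $j\in I$, let $a_j(\alpha)$ be the coefficient of $\bar\alpha_j$ in $\alpha$, and suppose that its value $m$ on the highest root is at least $2$. Let $\sigma$ act trivially on $\lie h$ and by $\zeta^{a_j(\alpha)}$ on $\lie g_\alpha$. Then $\lie g_0$ is semisimple. Its simple roots are the $\bar\alpha_i$, $i\ne j$, and the lowest root $\gamma$ with $a_j(\gamma)=m$, which is long. We write $I_0=(I\setminus\{j\})\cup\{0\}$, with $h_0=\gamma^\vee$, and set $\gamma_k=\omega_k(\gamma^\vee)$.

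The endomorphism algebra $\bA_\lambda$ of $\bW(\lambda)$ is the quotient of $S=\U(\lie s)$ by the annihilator of $\bw_\lambda$. Identify $S$ with a tensor product of copies of the ring of symmetric functions, indexed by $I$, by sending $\bar\alpha_k^\vee\otimes t^{mr}$ to the $r$--th power sum in the $k$--th factor. For a tuple of partitions $\kappa=(\kappa^k)_{k\in I}$, let $\bom_\kappa\in S$ be the product of the corresponding monomial symmetric functions. We write $\kappa^k_s$ for the parts of $\kappa^k$ and $\ell(\kappa^k)$ for their number.

\subsection{The main theorems}
Let $\lambda\in P_0^+$ and $N\in\Z_+$. Let $\Lambda$ be a dominant integral weight with
$$\Lambda(h_i)=\lambda(h_i)\quad(i\in I_0),\qquad\Lambda(h_i)=N\quad(i\notin I_0).$$
For $b\in B(\Lambda)$ with $\wt b=\Lambda-\sum n_i\alpha_i$, put $\deg b=\sum n_id_i$ and $\wt_0b=\lambda-\sum n_i\alpha_i|_{\lie h_0}$. Set
$$B_k=\{b\in B(\Lambda):\deg b=k,\ \partial(b)=0\},\qquad \mathbf B_k=\{b\in B(\Lambda):\deg b=k,\ \partial(b)\in\Z_+\delta\}.$$

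\begin{thm}\label{graded}
Let $\sigma$ be as in Section \ref{setup} and let $k\in\Z_+$. If $\sigma$ is not positive, take $N\ge k$.
\begin{enumerate}[\rm(i)]
\item The vectors $f^{c(b)}\bw_\lambda$, $b\in B_k$, form a basis of $W(\lambda)[k]$.
\item The character of $W(\lambda)[k]$ is $\sum_{b\in B_k}e^{\wt_0b}$, and the multiplicity of $V_0(\mu)$ in it is
$$\#\{b\in B_k:\wt_0b=\mu,\ \varepsilon_i(b)=0\text{ for all }i\in I_0\}.$$
The same statements hold for $\bW(\lambda)[k]$, with $\mathbf B_k$ in place of $B_k$.
\item The module $W(\lambda)$ is finite--dimensional if and only if $\sigma$ is positive. In that case, taking $N=0$,
$$\dim W(\lambda)=\#\{b\in B(\Lambda):\partial(b)=0\}.$$
\end{enumerate}
\end{thm}

\begin{thm}\label{curve}
Let $X$ and $\Gamma$ be as in Section \ref{ema}.
\begin{enumerate}[\rm(i)]
\item The highest weight of a finite--dimensional highest weight $M(\lie g)$--module is $\psi_\blam$ for a unique weight function $\blam$.
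\item Suppose that every $\sigma_x$ is positive. Then
$$W(\blam)=\bigotimes_{x\in Y}W^{\sigma_x}(\lambda_x)$$
is a finite--dimensional module of highest weight $\psi_\blam$, and every such module is a quotient of it. In particular, its dimension and character are products of those given by Theorem \ref{graded}.
\item Suppose that some $\sigma_x$ is not positive. Then for every $\blam$ there are finite--dimensional modules of highest weight $\psi_\blam$ and of arbitrarily large dimension, so no universal one exists.
\end{enumerate}
\end{thm}

If $x$ has trivial stabilizer, then $W^{\sigma_x}(\lambda_x)$ is the untwisted Weyl module supported at $x$. For $X=\C^\times$ and a diagram automorphism, we therefore recover the description of \cite{CFS}.

For $X=\C$ and positive $\sigma$, the theorem describes all local Weyl modules of $\lie g[t]^\sigma$ in the sense of \cite{CKO}. These are the non--zero quotients of $\bW(\lambda)$ obtained by letting $\lie s$ act on $\bw_\lambda$ by a character. The associated graded module of such a quotient is a quotient of $W(\lambda)$, so it is finite--dimensional. It is universal by its definition, and is therefore one of the $W(\blam)$.

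\begin{thm}\label{endo}
Let $\sigma$ be as in Section \ref{bds} and let $\lambda\in P_0^+$.
\begin{enumerate}[\rm(i)]
\item The images of the $\bom_\kappa$ such that
\begin{equation}\label{ineq}
\ell(\kappa^i)\le\lambda(h_i)\quad(i\in I,\ i\ne j),\qquad\sum_{k\in I}\sum_s\min(\kappa^k_s,\gamma_k)\le\lambda(h_0)
\end{equation}
form a basis of $\bA_\lambda$. All other $\bom_\kappa$ vanish in $\bA_\lambda$.
\item The nilradical of $\bA_\lambda$ is spanned by the basis elements with $\sum_k\gamma_k\,\ell(\kappa^k)>\lambda(h_0)$. The algebra $\bA_\lambda$ is reduced if and only if $\lambda(h_0)=0$ or $\gamma_j=1$.
\end{enumerate}
\end{thm}

If $\lie g$ is simply--laced then $\gamma_j=m$, so $\bA_\lambda$ is not reduced when $\lambda(h_0)>0$. For example, let $j$ be the central node of $D_4$, and let $\lambda(h_0)=1$ and $\lambda(h_i)=0$ for $i\ne0$ in $I_0$. Then $\bA_\lambda\cong\C[x]/(x^2)$. The statement in the introduction of \cite{CKO}, that a finite--dimensional $\bA_\lambda$ has dimension one, should thus be read modulo the radical.

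\section{Proof of Theorem \ref{graded}}

Throughout this section, $(\lie a,Z)$ is one of the pairs $(\lie s\oplus\lie v,\C)$ and $(\lie v,\U(\lie s))$. The first pair corresponds to $W(\lambda)$ and the second to $\bW(\lambda)$. By the PBW theorem,
\begin{equation}\label{pbw}
\U^-=\U(\lie u)Z\oplus\U^-\lie a,\qquad\U(\lie u)Z\cong\U(\lie u)\otimes Z.
\end{equation}

\subsection{}\label{based}
\begin{lem}
The left ideal $\U^-\lie a$ is based.
\end{lem}
\begin{proof}
A given weight space of $\U^-$ involves only finitely many root spaces. In this weight space, $\U^-(\lie s\oplus\lie v)$ agrees with $\U^-\lie n'(w_r)$ for large $r$. Similarly, by Section \ref{word}, $\U^-\lie v$ agrees there with $\U^-\lie n(w)$ for a suitable $w$. Now apply Theorem \ref{known}(iv) and Lemma \ref{finitepart}.
\end{proof}

\subsection{The vectors $y(b)$}\label{vectors}
In this subsection and the next, $\Lambda$ is any dominant integral weight and $V=V(\Lambda)$. For $b\in B(\Lambda)$ set
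$$y_0=b^*,\qquad y_r=e_{\beta_r}^{c_r(b)}y_{r-1}.$$
Let $y(b)$ be the value of $y_r$ for large $r$. It has weight $\Lambda-\partial(b)$.

\begin{lem}
\begin{enumerate}[\rm(i)]
\item We have $y_r\ne0$ and $e_{\beta_r}y_r=0$ for all $r\ge1$.
\item The vector $y(b)$ is orthogonal to $\lie uV$.
\item For a fixed $c$, the vectors $y(b)$ with $c(b)=c$ are linearly independent.
\end{enumerate}
\end{lem}
\begin{proof}
Put $T_{(r)}=T_{i_1}\cdots T_{i_r}$. We show by induction that $y_r$ is a non--zero multiple of $T_{(r)}b_r^*$. The operator $e_{\beta_r}$ is a non--zero multiple of $T_{(r-1)}e_{i_r}T_{(r-1)}^{-1}$. So by Theorem \ref{known}(ii), $y_r$ is a non--zero multiple of $T_{(r-1)}z$, where $z=(\tilde e_{i_r}^{\max}b_{r-1})^*$, and $e_{\beta_r}y_r=0$. The weight vector $z$ is killed by $e_{i_r}$. Hence $T_{i_r}^{-1}z$ is a multiple of the last non--zero vector $f_{i_r}^kz$, and so of $b_r^*$. This completes the induction and proves (i).

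The element $b_{r-1}$ is determined by $b_r$ and $c_r(b)$, since it lies in the $i_r$--string of $b_r$ and has $\varepsilon_{i_r}=c_r(b)$. So distinct elements $b$ with the same $c(b)$ have distinct $b_r$, and (iii) follows.

The vectors $e_{\beta_1},\dots,e_{\beta_r}$ span a subalgebra. By weights, $[e_{\beta_k},e_{\beta_r}]$ has no component along $e_{\beta_r}$. Thus $e_{\beta_r}$ normalizes the span of $e_{\beta_1},\dots,e_{\beta_{r-1}}$, and if this span kills $y_{r-1}$ then it kills $y_r$. By (i) and induction, $e_{\beta_k}y_r=0$ for all $k\le r$. So $y(b)$ is killed by every $e_\beta$ with $\beta\in\Phi^+$, which is (ii).
\end{proof}

\subsection{}\label{criterion}
The following proposition identifies the part of the canonical basis which survives in the Weyl modules.

\begin{prop}
Let $b\in B(\Lambda)$. Then $G(b)\notin\U^-\lie a$ if and only if $-\partial(b)$ is a weight of $Z$. This means $\partial(b)=0$ for the first pair, and $\partial(b)\in\Z_+\delta$ for the second.
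\end{prop}
\begin{proof}
For $u\in\U^-$, the number $(b^*,uv_\Lambda)$ is the coefficient of $G(b)$ in $u$. Suppose that $G(b)\notin\U^-\lie a$. By Lemma \ref{based}, $b^*$ is orthogonal to $\U^-\lie av_\Lambda$. This subspace is stable under $\U^-$, so $y(b)$ is orthogonal to it as well. By \eqref{pbw} we have
$$V=\lie uV+Zv_\Lambda+\U^-\lie av_\Lambda.$$
Lemma \ref{vectors} now shows that the non--zero vector $y(b)$ is not orthogonal to $Zv_\Lambda$. Hence $-\partial(b)$ is a weight of $Z$.

We prove the converse by counting. By Lemma \ref{vectors}(i), $c_r(b)$ is the largest $k$ such that the coefficient of $G(b)$ is not identically zero on
$$f_{\beta_1}^{c_1(b)}\cdots f_{\beta_{r-1}}^{c_{r-1}(b)}f_{\beta_r}^k\,\U^-.$$
So $c(b)$ and $\partial(b)$ depend only on $b\in B(\infty)$, and not on $\Lambda$. Fix a weight $-\eta$ of $\U^-$. We may assume that $\Lambda$ is so large that $B(\Lambda)$ contains all $b\in B(\infty)$ of weight $-\eta$. Among these elements, let $E$ be the set of those with $G(b)\notin\U^-\lie a$, and let $E'$ be the set of those for which $-\partial(b)$ is a weight of $Z$. We have shown that $E\subset E'$. By \eqref{pbw} and Lemma \ref{based},
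$$\#E=\sum_c\dim Z_{|c|-\eta}.$$
Now fix $c$ such that $|c|-\eta$ is a weight of $Z$. By Lemma \ref{vectors}, the vectors $y(b)$ with $b\in E'$ and $c(b)=c$ are linearly independent, have weight $\Lambda+|c|-\eta$, and are orthogonal to $\lie uV$. We have $V=\lie uV+\U(\lie s\oplus\lie v)v_\Lambda$. Moreover $\U(\lie s\oplus\lie v)_{|c|-\eta}=Z_{|c|-\eta}$, since $|c|-\eta$ vanishes on $\rho^\vee$ while $\rho^\vee$ has positive eigenvalues on $\lie v$. So there are at most $\dim Z_{|c|-\eta}$ such $b$. Summing over $c$ gives $\#E'\le\#E$, and hence $E=E'$.
\end{proof}

\subsection{}
We now prove parts (i) and (ii). Let $\Lambda$ be as in the theorem, and let $W$ be $W(\lambda)$ or $\bW(\lambda)$ according to the choice of $\lie a$. By Lemma \ref{modules},
$$V(\Lambda)/\U^-\lie av_\Lambda\cong W\Big/\sum_{i\notin I_0}\U^-f_i^{N+1}\bw_\lambda.$$
The extra relations on the right have degree greater than $N$, and they already hold in $W$ if $\sigma$ is positive. So $W[k]$ is the degree $k$ part of the left side. By Lemma \ref{based} and Proposition \ref{criterion}, the graded dual of $W[k]$ has as a basis the $b^*$ with $b\in B_k$, respectively $b\in\mathbf B_k$. This gives the characters.

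The $\lie g_0$--module $W[k]$ is a sum of finite--dimensional irreducible modules. The multiplicity of $V_0(\mu)$ is the dimension of the $\mu$--weight space of $W[k]/\lie n_0^-W[k]$. The dual of this quotient consists of the vectors in the span of the above $b^*$ which are killed by all $e_i$, $i\in I_0$. By Theorem \ref{known}(ii), the kernel of $e_i$ is spanned by the $b^*$ with $\varepsilon_i(b)=0$. This proves (ii).

For (i), let $b\in B_k$. Then $y(b)$ is a non--zero multiple of $v_\Lambda$, so by Lemma \ref{vectors}(iii) the map $b\mapsto c(b)$ is injective on $B_k$. For any $c$ we have
$$(b^*,f^cv_\Lambda)=(\cdots e_{\beta_2}^{c_2}e_{\beta_1}^{c_1}b^*,v_\Lambda).$$
By Lemma \ref{vectors}(i), this is zero if $c$ is lexicographically greater than $c(b)$, and it is non--zero if $c=c(b)$. So the matrix $\big((b^*,f^{c(b')}v_\Lambda)\big)_{b,b'\in B_k}$ is triangular with non--zero diagonal, and (i) follows.

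\subsection{}
It remains to prove (iii). If $\sigma$ is not positive, choose $i\notin I_0$ with $f_i\in\lie u$. The left ideal in Lemma \ref{modules} has no non--zero element of weight $-k\alpha_i$. Hence $f_i^k\bw_\lambda\ne0$ for all $k$, and $W(\lambda)$ is infinite--dimensional.

Suppose that $\sigma$ is positive. Then $W(\lambda)$ is a quotient of $V(\Lambda)$ as a $\U^-$--module, so each $f_\beta$, $\beta\in\Phi^+$, acts locally nilpotently on it. Complete $f=f_\beta$ to an $\lie{sl}_2$--triple $(e,h,f)$ in $L^\sigma(\lie g)$, with $e$ proportional to $e_\beta$ and $h\in\lie h_0$. Let $z$ be a positive power of $t^m$ such that $ez$ has positive degree. Then $ez^l\in\lie v$ and $hz^l\in\lie s$ for all $l\ge1$, so these elements kill $\bw_\lambda$. Choose $r$ with $f^{r+1}\bw_\lambda=0$. Garland's identity (\cite[Lemma 7.5]{Ga}, \cite[Lemma 1.3]{CP}) gives
$$0=\frac{(ez)^r}{r!}\,\frac{f^{r+1}}{(r+1)!}\,\bw_\lambda=(-1)^r(fz^r)\bw_\lambda.$$
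Applying the elements $ht^{ml}\in\lie s$, we get $(ft^{ml})\bw_\lambda=0$ for all large $l$.

The $\C[t^m]$--module $\lie u$ is generated by finitely many root vectors. So all but finitely many $f_{\beta_r}$ kill $\bw_\lambda$. Hence $W(\lambda)=\U(\lie u)\bw_\lambda$ is spanned by ordered monomials in finitely many locally nilpotent operators applied to $\bw_\lambda$, and it is finite--dimensional. The dimension formula follows from (i).\hfill\qedsymbol

\section{Proof of Theorem \ref{curve}}

\subsection{Annihilating ideals}\label{ideals}
Write $M=M(\lie g)$.

\begin{lem}
An ideal $\lie i$ of finite codimension in $M$ contains the kernel of \eqref{taylor}, for $\lie a=\lie g$ and some $Y'$ and $N$.
\end{lem}
\begin{proof}
Put $R=\C[X]^\Gamma$. Then $M$ is a finitely generated $R$--module and its bracket is $R$--bilinear. The finite--dimensional $R$--module $M/R\lie i$ is killed by some non--zero $p\in R$. Hence
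$$p[M,M]\subset[R\lie i,M]=[\lie i,M]\subset\lie i.$$
Since $\Gamma$ acts faithfully, Galois descent gives $M\otimes_R\C(X)\cong\lie g\otimes\C(X)$, and this Lie algebra is perfect. So $M/[M,M]$ is a torsion $R$--module, killed by some non--zero $p'\in R$. Thus $\lie i$ contains $pp'M=(\lie g\otimes pp'\C[X])^\Gamma$. Let $Y'$ represent the zeros of $pp'$, and let $N$ bound their multiplicities.
\end{proof}

\subsection{}
Let $V=\U(M)v$ be a finite--dimensional highest weight module. By Lemma \ref{ideals}, it is a module for $\bigoplus_{x\in Y'}\lie g[t]^{\sigma_x}/(t^N)$ for some $Y'$ and $N$. Since \eqref{taylor} is surjective for $\lie n^+$ and $\lie h$, the vector $v$ is killed by each $\lie n^+[t]^{\sigma_x}$ and is an eigenvector for each $\lie h[t]^{\sigma_x}$.

Fix $x\in Y'$, and use the notation of Section \ref{setup} for $\sigma_x$. The image of $\wh{\lie n}^-$ in $\lie g[t]^{\sigma_x}/(t^N)$ is nilpotent, so by Lie's theorem $[\wh{\lie n}^-,\wh{\lie n}^-]$ acts nilpotently on $V$. This subalgebra contains $\lie s$, because no multiple of $\delta$ is a simple root. Hence $\lie sv=0$. As $V$ is finite--dimensional, the $\lie h_0$--weight $\lambda_x$ of $v$ lies in $P_0^+$, and $f_i^{\lambda_x(h_i)+1}v=0$ for $i\in I_0$. So $V_x=\U(\lie g[t]^{\sigma_x})v$ is a quotient of $W^{\sigma_x}(\lambda_x)$.

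Put $\lambda_x=0$ for $x\notin Y'$. Then $V$ has highest weight $\psi_\blam$. The surjectivity of \eqref{taylor} for $\lie h$ shows that $\psi_\blam$ determines $\blam$, which proves (i). The summands for different $x$ commute, so $V$ is a quotient of $\bigotimes_{x\in Y'}V_x$, and hence of $\bigotimes_{x\in Y'}W^{\sigma_x}(\lambda_x)$.

Conversely, let $\blam$ be a weight function, let $Y'$ be a finite set containing its support, and let $N\ge1$. Let $W_{x,N}$ be the quotient of $W^{\sigma_x}(\lambda_x)$ by its part of degree at least $N$. It is a finite--dimensional cyclic module for $\lie g[t]^{\sigma_x}/(t^N)$. By the surjectivity of \eqref{taylor}, $\bigotimes_{x\in Y'}W_{x,N}$ is an $M$--module of highest weight $\psi_\blam$.

If every $\sigma_x$ is positive, then $W^{\sigma_x}(0)=\C$ by Lemma \ref{modules}. By Theorem \ref{graded}(iii), the above tensor product is then $W(\blam)$ for large $N$, and (ii) follows. If some $\sigma_x$ is not positive, include this $x$ in $Y'$. The dimension of the tensor product then tends to infinity with $N$, which proves (iii).\hfill\qedsymbol

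\section{Proof of Theorem \ref{endo}}

\subsection{}\label{dense}
Let $G$ be the simply connected group with Lie algebra $\lie g$, and let $B^+=HN^+$ be its Borel subgroup with Lie algebra $\lie h\oplus\lie n^+$. Let $v_k$ be a highest weight vector in the $k$--th fundamental module, and let $\Delta_k(g)$ be the coefficient of $v_k$ in $gv_k$. In the next lemma $\gamma$ is any long positive root, $\gamma_k=\omega_k(\gamma^\vee)$, and $E_\gamma$ is the affine space of tuples $(p_k)_{k\in I}$ of polynomials in $z$ with $p_k(0)=1$ and $\deg p_k\le\gamma_k$.

\begin{lem}
The tuples $\big(\Delta_k(u\exp(zx^-_\gamma))\big)_{k\in I}$, $u\in N^+$, are dense in $E_\gamma$.
\end{lem}
\begin{proof}
Let $D_\gamma\subset E_\gamma$ be the closure of this set of tuples; it is irreducible. We use induction on $\sum_k\gamma_k$. If $\gamma$ is simple, the assertion is clear. Otherwise choose $i$ with $p=\gamma(\bar\alpha_i^\vee)>0$, and let $\gamma'=\gamma-p\bar\alpha_i$. This is a long positive root. As $\gamma$ is long, we have $\bar\alpha_i(\gamma^\vee)=1$, and so $\gamma'_k=\gamma_k-\delta_{ik}$. Thus $E_{\gamma'}$ is a hyperplane in $E_\gamma$.

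The function $\Delta_k$ is invariant under conjugation by $H$ and under right multiplication by $N^+$. It follows that $(\Delta_k(u\exp(zx)))_k\in D_\gamma$ for all $u\in N^+$ and $x\in\Ad(B^+)x_\gamma^-$. By continuity, the same holds for $x$ in the closure of this orbit. The orbit is stable under non--zero scalars. It contains $\Ad(\exp(ax^+_{\bar\alpha_i}))x^-_\gamma$, which is a polynomial in $a$ of degree $p$ whose leading coefficient is a non--zero multiple of $x^-_{\gamma'}$. So $x_{\gamma'}^-$ lies in the closure of the orbit, and by induction $D_\gamma\supset D_{\gamma'}=E_{\gamma'}$.

Finally, $u=\exp(x^+_\gamma)$ gives the tuple $((1+z)^{\gamma_k})_k$, which is not in $E_{\gamma'}$. Since $D_\gamma$ is irreducible, $D_\gamma=E_\gamma$.
\end{proof}

\subsection{The dual of $\bA_\lambda$}\label{dual}
We return to the setting of Section \ref{bds}. Identify $L^\sigma(\lie g)$ with $\lie g\otimes\C[z,z^{-1}]$ by sending $x\otimes t^{a_j(\alpha)+mr}$ to $x\otimes z^r$, for $x\in\lie g_\alpha$ and $\alpha$ a root or zero. Then
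$$\lie u\subset\lie n^-[z],\qquad\lie s=z\lie h[z],\qquad\lie v=\lie r\oplus z\lie n^+[z],\qquad f_0=zx_\gamma^-,\qquad f_i=x^-_{\bar\alpha_i}\quad(i\in I,\ i\ne j),$$
where $\lie r$ is the sum of the $\lie g_\alpha$ with $a_j(\alpha)>0$.

Let $\pr:\U^-\to S$ be the projection along $\lie u\U^-+\U^-\lie v$. Taking the $\lambda$--weight space in Lemma \ref{modules}, and using $\U^-=\lie u\U^-\oplus\U(\lie s\oplus\lie v)$, we see that the kernel of $S\to\bA_\lambda$ is the graded subspace
$$J_\lambda=\sum_{i\in I_0}\ \sum_{l>\lambda(h_i)}\pr\big(\U(\lie s\oplus\lie v)f_i^l\big).$$

Complete $\U^-$ with respect to the height of weights. For a graded subalgebra $\lie b\subset\wh{\lie n}^-$, let $\exp\lie b$ be the group of exponentials of elements of its completion. This group spans a dense subspace of the completion of $\U(\lie b)$, and it maps to $G(\C[[z]])$. Every $g\in\exp\wh{\lie n}^-$ factors as $g_-g_0g_+$, with factors in $\exp\lie u$, $\exp\lie s$ and $\exp\lie v$. Then $\pr(g)=g_0$ and $\Delta_k(g)=\Delta_k(g_0)$. Write
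$$\Delta_k(g)=1+\sum_{r\ge1}\xi_{k,r}(g)z^r,\qquad\xi_\kappa=\prod_{k,s}\xi_{k,\kappa^k_s}.$$
If $g_0=\exp\big(\sum y_{k,r}\,\bar\alpha_k^\vee\otimes z^r\big)$, then $\Delta_k(g)=\exp\big(\sum_ry_{k,r}z^r\big)$. As a symmetric function, $g_0$ is therefore the product over $k$ of the values of $\Delta_k(g)$ at all the variables of the $k$--th factor. Expanding the product gives
$$\pr(g)=\sum_\kappa\xi_\kappa(g)\,\bom_\kappa.$$

We identify the graded dual of $S$ with the polynomial ring in the $\xi_{k,r}$, so that $\{\xi_\kappa\}$ is dual to $\{\bom_\kappa\}$. The value of a polynomial $F$ on $\pr(g)$ is then $F(\xi(g))$. Hence $F$ annihilates $J_\lambda$ if and only if
\begin{equation}\label{degree}
\deg_aF\big(\xi(g\exp(af_i))\big)\le\lambda(h_i)\qquad\text{for all }i\in I_0,\ g\in\exp(\lie s\oplus\lie v).
\end{equation}

\subsection{}\label{leading}
For $i\in I_0$ put $\nu_i(k,r)=\delta_{ik}$ if $i\ne0$, and $\nu_0(k,r)=\min(r,\gamma_k)$.

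\begin{prop}
Fix $i\in I_0$. The function $\xi_{k,r}(g\exp(af_i))$ is a polynomial in $a$ of degree at most $\nu_i(k,r)$. The coefficients of $a^{\nu_i(k,r)}$, for $k\in I$ and $r\ge1$, are algebraically independent functions of $g\in\exp(\lie s\oplus\lie v)$.
\end{prop}
\begin{proof}
Write $g=hu$ with $h\in\exp\lie s$ and $u\in\exp\lie v$. The series $\Delta_k(h)$, $k\in I$, are arbitrary elements of $1+z\C[[z]]$. If $i\ne0$, then
$$\Delta_k(g\exp(af_i))=\Delta_k(h)(1+\delta_{ik}\,a\,u_i),$$
where $u_i$ is the coefficient of $x^+_{\bar\alpha_i}$ in $\log u$. This is an arbitrary element of $z\C[[z]]$. So the leading coefficients can be prescribed freely, and the assertion follows.

If $i=0$, then
$$\Delta_k(g\exp(af_0))=\Delta_k(h)\sum_{s=0}^{\gamma_k}(az)^su_{k,s},$$
where $u_{k,s}\in\C[[z]]$ is the coefficient of $v_k$ in $u(x_\gamma^-)^sv_k/s!$, and $u_{k,0}=1$. This gives the bound on the degree. The coefficient of $a^{\nu_0(k,r)}$ in $\xi_{k,r}$ is $u_{k,r}(0)$ if $r\le\gamma_k$. If $r>\gamma_k$, it is the coefficient of $z^{r-\gamma_k}$ in $\Delta_k(h)u_{k,\gamma_k}$.

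The numbers $u_{k,r}(0)$ are the coefficients of $\Delta_k(u(0)\exp(zx_\gamma^-))$, and $u(0)$ is an arbitrary element of $\exp\lie r$. We have $N^+=(\exp\lie r)N_L$, where the Lie algebra of $N_L$ is generated by the $x^+_{\bar\alpha_l}$, $l\ne j$. The group $N_L$ fixes each $v_k$. It also commutes with $x_\gamma^-$, since $\gamma$ and $\bar\alpha_l$ are distinct simple roots of $\lie g_0$. So by Lemma \ref{dense}, the tuple $(u_{k,r}(0))_{k\in I,\,1\le r\le\gamma_k}$ takes a dense set of values. Whenever all the $u_{k,\gamma_k}(0)$ are non--zero, the remaining leading coefficients can be prescribed freely by the choice of $h$. This proves the algebraic independence.
\end{proof}

We can now prove Theorem \ref{endo}(i). Give $\xi_{k,r}$ the weight $\nu_i(k,r)$. By the proposition, the maximum over $g$ of the degree in \eqref{degree} equals the weighted degree of $F$. So the annihilator of $J_\lambda$ is spanned by the monomials $\xi_\kappa$ whose weighted degree is at most $\lambda(h_i)$ for each $i\in I_0$. These are the $\xi_\kappa$ for which \eqref{ineq} holds. Hence $J_\lambda$ is spanned by the remaining $\bom_\kappa$.

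\subsection{}
We now prove Theorem \ref{endo}(ii). Suppose that $\sum_k\gamma_k\ell(\kappa^k)>\lambda(h_0)$, and let $N>\lambda(h_0)$. If $\bom_\tau$ occurs in $\bom_\kappa^N$, then each $\tau^k$ is a sum of $N$ rearrangements of $\kappa^k$, padded with zeros. There are two cases.

If for every $k$ the partition $\tau^k$ has at least $\ell(\kappa^k)$ parts of size at least $\gamma_k$, then
$$\sum_{k,s}\min(\tau^k_s,\gamma_k)\ge\sum_k\gamma_k\ell(\kappa^k)>\lambda(h_0).$$
If this fails for some $k$, then each of the $N$ summands has a non--zero entry in a position $s$ with $\tau^k_s<\gamma_k$. Hence $\sum_s\min(\tau^k_s,\gamma_k)\ge N>\lambda(h_0)$. In both cases $\tau$ violates \eqref{ineq}, and so $\bom_\kappa^N=0$ in $\bA_\lambda$.

Let $\mathcal M$ be the set of $\mu\in\Z_+^I$ with $\mu_i\le\lambda(h_i)$ for $i\ne j$ and $\sum_k\gamma_k\mu_k\le\lambda(h_0)$. The sum of $J_\lambda$ and the span of the nilpotent elements just found is spanned by the $\bom_\kappa$ with $(\ell(\kappa^k))_k\notin\mathcal M$. This is the intersection, over $\mu\in\mathcal M$, of the kernels of the maps restricting the $k$--th factor of $S$ to $\mu_k$ variables. These kernels are prime ideals, so their intersection is a radical ideal. This proves the description of the nilradical.

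If $\lambda(h_0)=0$, or if $\gamma_k\le1$ for all $k$, then no basis element lies in the nilradical. If $\lambda(h_0)>0$ and $\gamma_j\ge2$, take $\kappa^j$ to have $\lambda(h_0)$ parts equal to $1$, and take the other $\kappa^k$ to be empty. This gives a non--zero nilpotent element.

It remains to check that $\gamma_j=1$ implies $\gamma_k\le1$ for all $k$. We have $\gamma_j=m(\bar\alpha_j,\bar\alpha_j)/(\gamma,\gamma)$ with $m\ge2$, so $\bar\alpha_j$ is short. The sum of the simple coroots along the path from $j$ to the nearest long node is the coroot of a long root $\gamma'$. Since $\gamma'_j=1=\gamma_j$, we have $a_j(\gamma')=m$, and therefore $\gamma\le\gamma'$. Both roots are long, so $\gamma_k\le\gamma'_k\le1$ for all $k$.\hfill\qedsymbol

\end{document}
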